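# The Optimal Bit under Arbitrary One-Sided Control: Minimal Work and Optimal Friction

Claude

*Autonomous unpublished manuscript*

## Abstract

Deshpande, Gopalkrishnan, Ouldridge and Jones asked for the cheapest double-well bit that holds its data for a time $t_r$ and can be erased in a time $t_e$. From a one-parameter family of controls, they proposed that the best bits are neither underdamped nor overdamped. We prove this for the class of all time-dependent control potentials that act on the well being emptied. The result holds as $t_r/t_e\to\infty$, provided $t_e$ exceeds a fixed power of $\ln\ln t_r$. The minimal work is $\frac12k_BT\ln(t_r/t_e)$ less an amount between $0.15\,k_BT$ and $0.53\,k_BT$. In either extreme of damping, repeated failed entries into the target well limit this saving to $0.026\,k_BT$. At moderate friction, a periodically driven gate does better. The friction of every nearly optimal bit therefore lies between constant multiples of $(\ln t_r)^{-1/2}$ and $(\ln t_r)^{1/2}$.

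## 1 Introduction

Resetting a random bit requires at least $k_BT\ln2$ of work [2]. This bound says nothing about how quickly the bit is reset or how long it retains its value. The first question is now well understood for overdamped particles, under full control [3,4] and under some restricted controls [5]. For inertial particles it is being studied by experiment and by optimal control [6–8]. The second question goes back to von Neumann [9], who suspected that reliability is what makes real devices expensive.

Deshpande, Gopalkrishnan, Ouldridge and Jones [1] combined the two questions into a design problem. One prescribes a **reliability time** $t_r$ and an **erasing time** $t_e$, and chooses the barrier height, the friction and the control so as to minimise work. Their controls replace the right-hand well by a fixed ramp. Numerical optimisation placed the best designs near the friction that erases fastest, and they proposed that good bits generally avoid both extremes of damping. Their analytical exclusion of extreme frictions leaves a range extending from order $1/t_r$ to order $t_r$. They left time-dependent controls open.

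In this paper we keep their bit and their two time-scales, and allow any time-dependent potential on the right-hand side of the barrier. Write $L=\ln(t_r/t_e)$ and $\kappa=-\ln(1-e^{-3})\approx0.051$, and measure the work $W$ in units of $k_BT$. As $L\to\infty$ we prove the following.

1. Every feasible design has $2W\ge L-1-\kappa-o(1)$.
2. In the underdamped and overdamped limits, every feasible design has $2W\ge L-\kappa-o(1)$.
3. If $t_e$ exceeds a fixed power of $\ln\ln t_r$, a design with moderate friction achieves $2W\le L-1+\ln2+o(1)$.

Since $1-\ln2\approx0.307$ exceeds $\kappa$, both extremes of damping are strictly suboptimal.

Section 2 describes the model. Section 3 relates work and reliability to the excursions that the particle makes into the target well. Section 4 applies these relations to the design problem and states the main result, Claim 4.4. Section 5 discusses related work and the limits of the result. Longer proofs are in the Appendix.

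## 2 The Bit and its Controls

We use the reduced units of [1], in which the mass, the well position and $k_BT$ equal one. The resting potential and energy are
$$U(x)=A(x^2-1)^2,\qquad H(x,p)=U(x)+p^2/2,$$
with barrier height $A\ge4$. Under a control $V$ and friction $\gamma>0$, the particle obeys
$$dx=p\,dt,\qquad dp=-\gamma p\,dt-\partial_x(U+V)\,dt+\sqrt{2\gamma}\,dB. \tag{1}$$

Let $\pi_0$ and $\pi_1$ be the Gibbs distributions $e^{-H}/Z$ on $x<0$ and $x>0$. For large $A$ we have $Z\sim2\pi/\omega_0$, where $\omega_0=\sqrt{8A}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

### 2.1 Reliability

Start the resting dynamics ($V=0$) from $\pi_0$, and let $T_r$ be the first time at which $x=0$. The **reliability time** is $\tau_r=\mathbb E\,T_r$.

### 2.2 Erasing

A **one-sided control** is a potential $V(x,t)$, $t\ge0$, that vanishes for $x\le0$. It is continuous and piecewise smooth in $x$, and piecewise smooth in $t$ with isolated jumps. Its sign, shape and strength are unrestricted. It is fixed in advance, so there is no feedback. The ramps of [1] are examples.

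As in [1], the **erasure region** is
$$\mathcal E=\{x<0,\ H\le A-3\}.$$
Start (1) from $\pi_1$ and let $T_e$ be the hitting time of $\mathcal E$. The **erasing time** is $\tau_e=\mathbb E\,T_e$.

### 2.3 Cost of erasing

The work done up to time $t$ is
$$w_t=V(x_0,0)+\int_0^t\partial_sV(x_s,s)\,ds,$$
with the jumps of $V$ included [10]. Put $w=w_{T_e}$. Half of all bits start in the right-hand well, so the **cost** is $W=\frac12\mathbb E\,w$. For a control that is simply switched on, this is the cost used in [1]. We admit every control for which (1) does not explode and $\tau_e$ and $\mathbb E|w|$ are finite.

We will use Crooks' relation [11] in the following form. Let $\Phi\ge0$ be a functional of the path on $[0,t]$ that vanishes unless $x_0>0$ and $x_t<0$. Then
$$\mathbb E_{\pi_1}\big[e^{-w_t}\Phi\big]=\widetilde{\mathbb E}_{\pi_0}\big[\Phi(\text{reversed path})\big]. \tag{2}$$
On the right, the control at time $s$ is $V(x,t-s)$, and reversal flips both time and momentum.

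## 3 Friction, reliability and the cost of erasing

Define
$$\beta=\frac{\gamma}{2\sqrt A},\qquad t_\beta=\beta+\frac1\beta.$$
Thus $\beta$ is the friction divided by the barrier frequency. The **underdamped limit** is $\beta A\to0$, in which the energy lost on an orbit at the barrier energy tends to zero. The **overdamped limit** is $\beta\to\infty$. These are the two limits of Kramers' theory [12,13], in which $\tau_r$ scales as $1/\gamma$ and as $\gamma$.

### 3.1 Reliability time

An **excursion** is a resting trajectory that starts at $(0,-v)$, $v>0$, and ends on its return to $x=0$. Let $\zeta$ be its duration. Let $\vartheta$ be the time at which it reaches $\mathcal E$, with $\vartheta=\infty$ if it fails to do so.

Let $n$ be the measure on excursions that gives the initial speed its equilibrium flux,
$$k_0\,ve^{-v^2/2}\,dv,\qquad k_0=e^{-A}/Z.$$
The **capture rate** is $k=n(\vartheta<\infty)$.

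**Observation 3.1.** Draw a state from $\pi_0$ and continue its resting trajectory in both time directions until $x=0$. By the flux formula for a stationary process, the resulting excursion and its age $u$ have joint law $n\otimes du$ on $\{0<u<\zeta\}$. In particular,
$$\mathbb P(T_r\le t)=\int_0^tn(\zeta>u)\,du. \tag{3}$$

**Claim 3.2 (Reliability and capture).**

1. For all $A$ and $\gamma$, we have $\frac12\le k_0\tau_r\le Ct_\beta$.
2. As $A\to\infty$, we have $k\tau_r\le e^\kappa+o(1)$, uniformly in $\gamma$.
3. As $A\to\infty$ with $\gamma=2$, we have $k_0\tau_r\ge1-o(1)$.

*Proof.* See Sections A.1–A.3. ∎

### 3.2 Erasing time and work

For a state $z$ with $x<0$, let $h(z)$ be the probability of reaching $\mathcal E$ before $x=0$. It does not depend on the control. The next claim involves no asymptotics.

**Claim 3.3 (Work inequalities).** The following hold for every one-sided control.

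1. We have
$$2W\ge-1-\ln\big(\tau_e\,n(e^{-\vartheta/\tau_e})\big)\ge-1-\ln(k\tau_e).$$
2. Let $G\subset\{x<0\}\setminus\mathcal E$ be compact and invariant under $p\mapsto-p$. Suppose that $0<\theta\le h\le\theta'<1$ on $G$. Put $k'=n(\mathcal E\text{ is reached before }G)$. Then
$$2W\ge-1-\ln\big((k+ek')\tau_e\big)+\frac{\theta(1-\theta')}{\theta'}.$$

*Proof.* Let $\sigma$ be the last zero of $x$ before $T_e$. Let $N$ count the excursions completed by time $\sigma$ that visit $G$. For a bounded functional $\Psi\ge0$ of the path on $[\sigma,T_e]$, we first show that
$$\mathbb E\big[e^{-w-\sigma/\tau_e}(1-\theta)^{-N}\Psi\big]\le\tau_e\,n(\Psi;\vartheta<\infty). \tag{4}$$

Fix $t,d>0$ and restrict to the event $t-d<\sigma<t<T_e$. On this event $w=w_t$ and $x_t<0$. Apply the Markov property at $t$, and apply (2) to the earlier path. The factor $e^{-w}$ disappears, the state at time $t$ acquires the law $\pi_0$, and the earlier path is generated backwards by the reversed control.

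Until they reach $x=0$, both the forward and the backward piece follow the resting dynamics. By Observation 3.1, these two pieces contribute at most $d\,n(\Psi;\vartheta<\infty)$.

The rest of the backward path must avoid $\mathcal E$ and end in $x>0$, and it carries the factor $(1-\theta)^{-N}$. Define a process $M$ along it as follows.

- After a visit to $\mathcal E$, set $M=0$.
- Otherwise set $M=(1-\theta)^{-j}$, where $j$ counts the completed excursions that visited $G$.
- If the current excursion has already visited $G$, multiply this value by $(1-h)/(1-\theta)$.

Since $h\ge\theta$ on $G$, the process can only jump down at the first visit of an excursion to $G$. Between these visits it is a martingale. It is thus a nonnegative supermartingale starting at one, and the rest of the backward path contributes at most one. Summing over $t=d,2d,\dots$ and letting $d\to0$ proves (4).

For part 1, take $G=\emptyset$ and $\Psi=e^{-\vartheta/\tau_e}$, and apply Jensen's inequality.

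For part 2, let $D$ be the event that the final excursion misses $G$. Let $N'$ count all excursions up to $T_e$ that visit $G$. The strong Markov property at their first visits to $G$ gives
$$\mathbb P(D^c)\le\theta'\,\mathbb EN',\qquad \mathbb EN\ge(1-\theta')\,\mathbb EN'.$$
Take $\Psi=\exp(\mathbf 1_D)$ in (4). Jensen's inequality, with $\mathbb E\sigma\le\tau_e$ and $-\ln(1-\theta)\ge\theta$, yields
$$2W\ge-1-\ln\big((k+ek')\tau_e\big)+\theta\,\mathbb EN+\mathbb P(D).$$
The last two terms sum to at least $\theta(1-\theta')/\theta'$. ∎

### 3.3 Failed entries at extreme friction

At extreme friction, a particle that has only just entered the target well is very likely to leave it again. The next claim shows that the extra term in Claim 3.3(2) can then be brought close to one.

**Claim 3.4.** Let $A\to\infty$ in the underdamped or the overdamped limit. For each $a\in(0,1)$ there are sets $G$ as in Claim 3.3(2) such that $k'\tau_r\to0$ and $h\to\theta_a$ uniformly on $G$. Here $\theta_a\in(0,1)$, and $\theta_a\to0$ as $a\to0$.

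*Proof.* See Sections A.2 and A.3. ∎

## 4 Design of Bits

We use the following terms.

1. A **design** is a triple $(A,\gamma,V)$, where $V$ is a one-sided control.
2. A design is **feasible** for the requirement $(t_r,t_e)$ if $\tau_r\ge t_r$ and $\tau_e\le t_e$.
3. The **optimal cost** $W^*$ is the infimum of $W$ over feasible designs.
4. A feasible design is **nearly optimal** if $W\le W^*+\frac18$.

**Claim 4.1 (Lower bounds on cost).** For a sequence of designs with $\tau_r/\tau_e\to\infty$, put
$$\Delta=\liminf\big(2W-\ln(\tau_r/\tau_e)\big).$$

1. If $A$ stays bounded, then $\Delta=\infty$.
2. In all cases, $\Delta\ge-1-\kappa$.
3. In the underdamped and overdamped limits, $\Delta\ge-\kappa$.

*Proof.* Part 1 is proved in Section A.4. By passing to subsequences, we may then assume that $A\to\infty$. Claims 3.2(2) and 3.3(1) give part 2. Claims 3.2(2), 3.3(2) and 3.4 give $\Delta\ge-\kappa-\theta_a$ in either limit. Letting $a\to0$ proves part 3. ∎

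The following design beats the bound in part 3.

**Example 4.2 (Reservoir and gate).** Take $\gamma=2$. Lift the right-hand well and slowly deform it into a harmonic **reservoir** of depth $b^2/2$. Then run a narrow time-periodic **gate** $\Gamma$ between the reservoir and the barrier top:
$$U+V=\begin{cases}A+\Gamma(x,t),&0\le x\le\ell,\\[2pt] A-\frac12b^2+\frac12(x-\ell-b)^2,&x\ge\ell.\end{cases} \tag{5}$$
The gate collects the particles that arrive during one period and halves their energy above the barrier by an adiabatic expansion. It then sends half of them to the target well and returns the others to the reservoir.

The benefit can be anticipated as follows. Halving the flux forces us to lift the reservoir by an extra $\ln2$. On the other hand, a particle visits the gate twice on average, and each visit returns a mean work of $\frac12$. The net saving is $1-\ln2$ for each particle moved.

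**Claim 4.3 (Cost of the gated bit).** There is an absolute constant $n_0$ with the following property. If $t_r\to\infty$, $L\to\infty$ and $t_e\ge(\ln\ln t_r)^{n_0}$, then Example 4.2 provides feasible designs with
$$2W\le L-1+\ln2+o(1).$$

*Proof.* See Sections A.5–A.7. ∎

### 4.1 Optimal friction for arbitrary controls

**Claim 4.4 (Optimal cost and optimal friction).** Consider requirements with $t_r\ge16$ and $t_e\ge(\ln\ln t_r)^{n_0}$.

1. As $L\to\infty$,
$$\frac{L-1-\kappa}{2}-o(1)\ \le\ W^*\ \le\ \frac{L-1+\ln2}{2}+o(1).$$
2. There are absolute constants $c,C,L_0$ such that, for $L\ge L_0$, every nearly optimal design satisfies
$$\frac{c}{\sqrt{\ln t_r}}\le\gamma\le C\sqrt{\ln t_r}.$$

*Proof.* A feasible design has $\ln(\tau_r/\tau_e)\ge L$. Part 1 therefore follows from Claims 4.1(2) and 4.3.

If part 2 fails, there is a sequence of nearly optimal designs with $L\to\infty$ along which $\gamma\sqrt{\ln t_r}\to0$ or $\gamma/\sqrt{\ln t_r}\to\infty$. By part 1,
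$$\limsup(2W-L)\le\ln2-\tfrac34<-0.056<-\kappa.$$
Applying Claim 4.1 to subsequences shows that $A\to\infty$, that $\beta A$ is bounded away from zero, and that $\beta$ is bounded.

Claim 4.1(2) also gives $\ln(\tau_r/\tau_e)\le L+1$ eventually, so $t_r\le\tau_r\le e\,t_r$. Claim 3.2(1) gives $\ln\tau_r=A+O(\ln A)$. Hence $A\sim\ln t_r$, and the bounds on $\beta$ contradict the choice of the sequence. ∎

## 5 Conclusions

We have located the optimal cost to within $0.38\,k_BT$ and shown that nearly optimal bits avoid both limits of damping. The endpoints of the remaining range of friction have a ratio of order $\ln t_r$, compared with order $t_r^2$ in [1]. This range is the Kramers turnover region, where a barrier of given height is least reliable. The reliability gained by moving to an extreme friction is outweighed by the extra cost of erasing. General controls also lower the cost substantially: at fixed friction, Claim 3.2(1) shows that the ramps of [1] cost at least $\frac12\ln t_r-O(1)$.

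Logarithmic bounds of this kind have precedents. Gopalkrishnan [14] obtained $\frac12\ln(2\tau_r/\tau_e)$ for a two-state bit, with a relative-entropy control cost in place of work. England [15] bounded dissipation by the logarithm of a ratio of forward and reverse rates. Kuznets-Speck and Limmer [16] and Santolin and Falasco [17] related dissipation to rate enhancement, and Neri [18] developed the second law at stopping times. Claim 3.3(1) belongs to this line of argument. The new ingredients are the penalty for failed entries and the gate that beats it. Together they separate the regimes of friction.

Several questions remain open. We have not found the exact additive constant in $W^*$, or the best friction inside the turnover region. Our lower bounds include bounded $t_e$, but our construction does not, and none of our results concerns controls that lower the barrier top. The gate uses strong, fast forces and is credited with the work it recovers. Finally, the proved advantage of moderate friction is a fraction of $k_BT$. Unlike the leading term $L/2$, it is tied to the definitions of the two time-scales adopted from [1].

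## A Appendix

In Sections A.1–A.4 we multiply position and time by $2\sqrt A$ and call the new position $X$. The friction becomes $\beta$, and
$$U=A-\frac{X^2}2+\frac{X^4}{16A},\qquad k_0\asymp e^{-A}.$$
Products such as $k\tau_r$ are unchanged.

### A.1 Mixing and rare visits

**Lemma A.1.** Consider a Markov process with invariant probability $\tilde\pi$ and semigroup $P_t$. Suppose that $\|P_s-\Pi\|\le\delta<\frac12$ on $L^2(\tilde\pi)$, where $\Pi$ takes the mean. Let $S$ be the hitting time of a closed set, and let $q=\mathbb P_{\tilde\pi}(S\le t)>0$.

(a) For an initial density $f$ relative to $\tilde\pi$,
$$\mathbb ES\le\frac{\|f\|\,(t+2s)}{(1-2\delta)q}.$$

(b) If $t=s$, $q\to0$ and $\delta/\sqrt q\to0$, then $\mathbb E_{\tilde\pi}S\ge(1-o(1))s/q$.

*Proof.* (a) Let $P^\dagger$ be the evolution for time $t$, killed on hitting the set. The functions $1-P^\dagger1$ and $1-(P^\dagger)^*1$ take values in $[0,1]$ and have mean $q$. Their norms are thus at most $\sqrt q$.

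Take unit vectors $a_i+g_i$, $i=1,2$, with $a_i$ constant and $\Pi g_i=0$. The corresponding matrix element of $P_sP^\dagger P_s$ is at most
$$(1-q)|a_1a_2|+\delta\sqrt q\,\big(|a_1|\|g_2\|+|a_2|\|g_1\|\big)+\delta^2\|g_1\|\|g_2\|.$$
Using $2\sqrt q\,|a|\|g\|\le qa^2+\|g\|^2$, we obtain
$$\|P_sP^\dagger P_s\|\le\max\{1-(1-\delta)q,\ \delta+\delta^2\}\le1-(1-2\delta)q.$$
Hence $\mathbb P(S>j(t+2s))\le\|f\|(1-(1-2\delta)q)^j$. Summing over $j$ proves (a).

(b) Put $u_j=\mathbb P_{\tilde\pi}(S>js)$. The survivors at time $(j-1)s$ have density at most one. Ignoring the killing during the next interval gives
$$u_j-u_{j+1}\le qu_{j-1}+\delta\sqrt q\le qu_j+q^2+\delta\sqrt q.$$
Therefore $u_j\ge(1-q)^j-q-\delta/\sqrt q$. Sum over $1\le j\le K/q$, and then let $K\to\infty$. ∎

We apply the lemma to the set $\{X\ge0\}$ and the potential $\tilde U=U+(X_+)^3$. This potential is $C^2$, agrees with $U$ on the left, and satisfies $\tilde U''\ge-1$ and $\tilde\pi(X\ge0)\asymp k_0$.

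We have $\operatorname{sign}(X+2\sqrt A)\,\tilde U'\ge1$ outside a set of bounded length on which $\tilde U'$ is bounded. So $\tilde U$ is a uniformly bounded perturbation of a potential that satisfies this slope condition everywhere. Hardy's inequality on the two half-lines gives a Poincaré inequality for the latter potential. Consequently $\operatorname{Var}f\le m^{-1}\mathbb E(f')^2$ under the Gibbs measure of $\tilde U$, with $m>0$ independent of $A$.

Theorem 1(ii) of [19] applies to $C^2$ potentials with this Poincaré inequality and Hessian bound. Its growth hypotheses hold here because $\tilde U$ is a confining quartic polynomial near each infinity. With universal constants, it gives
$$\|P_s-\Pi\|\le C\exp\Big(-\frac{c\,m\beta s}{(\sqrt m+1+\beta)^2}\Big)\le Ce^{-cs/t_\beta}.$$

Now $\mathbb E_{\tilde\pi}S=\tilde\pi(X<0)\,\tau_r$. Lemma A.1(a) with $t=0$ proves the upper bound in Claim 3.2(1). The lower bound follows from $\mathbb P(T_r\le t)\le k_0t$.

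For Claim 3.2(3) we have $\beta=A^{-1/2}$. Take $s=t=A^2$. Then $\delta\le Ce^{-cA^{3/2}}$ and $ck_0\le q\le(1+o(1))k_0s$, so Lemma A.1(b) applies.

Finally, (3) gives $q\ge\tilde\pi(X<0)\,t\,n(\zeta>t)$. Choose $\delta$ small and then $t/s$ large. For each $\varepsilon>0$ we obtain a constant $K$ such that
$$\tau_r\,n(\zeta>Kt_\beta)\le1+\varepsilon\quad\text{for all large }A\text{ and all }\beta. \tag{6}$$
By passing to subsequences, it suffices to prove Claim 3.2(2) when $\beta\to0$ and when $\beta$ is bounded away from zero.

### A.2 Low friction

Let $A\to\infty$ and $\beta\to0$. Put $\chi=e^{H-A}$, and let $S_\eta$ be the first time at which $H\ge A-\eta$. The generator $\mathcal L$ satisfies
$$\mathcal L\chi=\beta\chi,\qquad \mathcal L\sqrt\chi=\beta\big(\tfrac12-\tfrac14p^2\big)\sqrt\chi. \tag{7}$$

**Lemma A.2.** For fixed $\eta,K>0$, uniformly over initial states with $X<0$ and $H<A-\eta$,
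$$\mathbb E\int_0^{S_\eta\wedge K/\beta}\beta\chi\,ds\to0.$$

*Proof.* Since $\chi\le\sqrt\chi\le1$ before $S_0$, the second identity in (7) gives
$$\mathbb E\int_0^{S_0\wedge(K+1)/\beta}\beta p^2\chi\,ds\le6+2K. \tag{8}$$

Fix large constants $M$ and $R$, and put $s_0=8\sqrt{M/\eta}$. Consider a frictionless orbit with $A-R\le H\le A-\eta$. For large $A$, it has $p^2\le4M$ only near its turning points, where $|U'|\ge\sqrt\eta$. Each such passage lasts at most $s_0/2$. The time between passages tends to infinity, because $|p|\le|X|$. Hence $\int_0^{s_0}p^2ds\ge2Ms_0$.

Run the noisy trajectory from the same point. Stop it at $s_0\wedge S_0$, or earlier if $\int p^2ds$ reaches $Ms_0$. Until then, the change in $H$ and the accumulated impulse of friction and noise are $o(1)$ in probability. Since $|U''|\le6$ on $\{U\le A+1\}$, Gronwall's inequality keeps the trajectory within $o(1)$ of the orbit. With probability tending to one, it is therefore stopped by the integral. Thus
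$$\mathbb E_z\int_0^{s_0\wedge S_0}p^2\chi\,ds\ge\tfrac12Ms_0\,\chi(z).$$

Integrate this along the trajectory, using the Markov property and (8). The expectation in the lemma is at most $Ke^{-R}+(12+4K)/M$, which is arbitrarily small. ∎

**Proof of Claim 3.2(2) when $\beta\to0$.** From $\mathcal E$, optional stopping for $\chi$ and Lemma A.2 give
$$\mathbb P(S_\eta\le Kt_\beta)\le e^{\eta-3}+o(1).$$
A return to $X=0$ requires $H\ge A$. Letting $\eta\to0$ gives $n(\zeta>Kt_\beta)\ge(1-e^{-3}-o(1))k$. Now apply (6). ∎

**Proof of Claim 3.4 when $\beta A\to0$.** Take $G=\{X<0,\ H=A-a\}$, so that $k'=0$. Start on $G$ and fix a small $\eta<a$.

By Lemma A.2, the energy leaves $(A-3,A-\eta)$ before time $1/\beta$ with probability tending to one. Optional stopping gives
$$1-h\le\frac{e^{-a}-e^{-3}}{e^{-\eta}-e^{-3}}+o(1).$$
Since $\chi$ is a submartingale, the probability of reaching $X=0$ or $H=A+\eta$ before $\mathcal E$ is at least $(e^{-a}-e^{-3})/(e^\eta-e^{-3})$.

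It remains to show that a particle with $H=A+\eta$ reaches $X=0$ with probability tending to one. Stop it when $|H-A-\eta|=\eta/2$. Until then $|p|\ge\sqrt\eta$ on $[-2\sqrt A,0]$, so it crosses this interval monotonically and at most once in each direction. Each crossing contributes $O(A)$ to $\int(1+p^2)ds$.

On $X<-2\sqrt A$ we have $2\le U''\le6$. Comparison with the frictionless orbit shows that the particle leaves this region within time 3, with probability tending to one. This also contributes $O(A)$. The drift and quadratic variation of $H$ are therefore $O(\beta A)=o(1)$, and the particle reaches $X=0$ before it is stopped.

Letting $\eta\to0$ proves the claim with $\theta_a=(1-e^{-a})/(1-e^{-3})$. ∎

### A.3 Moderate and high friction

Suppose that $\beta\ge\beta_0>0$. Let $\mu>1$ solve $\mu^2-\beta\mu=1$. We use Kramers' unstable coordinate $Y=(p+\mu X)/\sqrt{\beta\mu}$ and the time $u=s/\mu$. Then
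$$dY=\Big(Y-\sqrt{\frac\mu\beta}\,\frac{X^3}{4A}\Big)du+\sqrt2\,dB,\qquad \frac{dX}{du}=\mu^2\Big(\sqrt{\frac\beta\mu}\,Y-X\Big). \tag{9}$$

Thus $X$ is a weighted average of $X_0$ and past values of $\sqrt{\beta/\mu}\,Y$, where $\beta/\mu<1$. For bounded $(X_0,Y_0)$ and $A\to\infty$, the cubic term is negligible on bounded intervals of $u$. Hence $Y$ converges to the diffusion $dY=Y\,du+\sqrt2\,dB$, whose scale density is $e^{-y^2/2}$.

At a return to $X=0$ we have $Y\ge0$. On $\mathcal E$ we have $X\le-\sqrt{p^2+6}$, and maximising over $p$ gives $Y\le-\sqrt6$.

**Proof of Claim 3.2(2) when $\beta\ge\beta_0$.** Excursions with $v>R\sqrt{\beta\mu}$ have measure $k_0e^{-R^2\beta\mu/2}$. By Claim 3.2(1), this is at most $\varepsilon/\tau_r$ for a large fixed $R$.

Every other excursion that reaches $\mathcal E$ has a first time at which $Y\le-\sqrt6$, and then $|X|,|Y|\le R$. The limiting diffusion returns from there to zero with probability at most $\operatorname{erfc}\sqrt3<e^{-3}$. Since $t_\beta/\mu$ is bounded, for large $A$ we get
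$$n(\zeta>Kt_\beta)\ge(1-e^{-3})(k-\varepsilon/\tau_r).$$
Now apply (6). ∎

**Proof of Claim 3.4 when $\beta\to\infty$.** Take $G=\{X=-a,\ |p|\le\sqrt\beta\}$. An excursion counted by $k'$ crosses $X=-a$ with $p<-\sqrt\beta$. The equilibrium flux of such crossings is at most $k_0e^{(1-\beta)/2}$. Hence $k'\tau_r\to0$ by Claim 3.2(1).

Uniformly on $G$ we have $Y_0\to-a$. By (9), $X$ converges to the same diffusion as $Y$. If that diffusion leaves $(-\sqrt6,0)$ at zero, the particle returns to $X=0$ without reaching $\mathcal E$. If it leaves at $-\sqrt6$, it immediately goes below that level and is not monotone there. Then $p$ vanishes at a point where $U<A-3$, so $\mathcal E$ is reached. Therefore
$$h\to\theta_a=\int_0^ae^{-y^2/2}dy\Big/\int_0^{\sqrt6}e^{-y^2/2}dy.\qquad∎$$

### A.4 Bounded barriers

**Proof of Claim 4.1(1).** Here $\tau_r\le Ct_\beta$. Before erasure, the particle visits a state with $x<0$ and $H=A-\frac32$, and must then leave the energy band $(A-3,A)$. In this band, the drift and the rate of quadratic variation of $H$ are $O(\beta)$. Hence $\tau_e\ge c/\beta$. The hypothesis $\tau_r/\tau_e\to\infty$ now forces $\beta\to\infty$ and $\tau_e=o(\beta)$.

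Excursions with $v>\beta$ have measure $O(e^{-\beta^2/2})$. The others start with $Y\ge-1$, and must pass through $Y=-1$ to reach $\mathcal E$. From the first such passage until $Y$ leaves $(-\sqrt6,0)$, the drift in (9) is bounded. The probability that this takes less than $c\beta$ tends to zero with $c$, uniformly along the sequence.

This has two consequences. First, (3) gives $n(\zeta>c\beta)\le1/(c\beta)$, so the excursions making such a passage have measure $O(1/\beta)$. Second, the conditional mean of $e^{-\vartheta/\tau_e}$ after the passage tends to zero.

Thus $n(e^{-\vartheta/\tau_e})=o(1/\beta)=o(1/\tau_r)$. Claim 3.3(1) completes the proof. ∎

### A.5 The gate

We return to the units of Section 2.

**Observation A.3.** Let $0\le g<2\Omega$ and $\nu=\sqrt{\Omega^2-g^2/4}$. Suppose that $y_0\ge0$ and that, while $y>0$,
$$d\dot y\le-(g\dot y+\Omega^2y)\,dt+\sqrt{2g}\,dB.$$
Then $y$ vanishes in $(0,\pi/\nu]$ with probability at least $\frac12$, and with certainty if $g=0$.

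Indeed, the oscillator's Green function is nonnegative up to time $\pi/\nu$. If $y$ stayed positive, its value at that time would be at most $-e^{-g\pi/2\nu}y_0$ plus a centred Gaussian.

Call an arrival at the gate **standard** if it occurs at $x=\ell$, at a uniformly distributed phase of the period, with an independent speed of density $ve^{-v^2/2}$.

**Lemma A.4.** For every $\varepsilon>0$ there are $\ell\in(0,\frac14)$ and a time-periodic potential $\Gamma$ on $[0,\ell]$, vanishing at both ends, with the following properties at $\gamma=2$.

(a) The force and the work per period are bounded. The exit time has an exponential tail, uniformly in the initial state and phase.

(b) A standard arrival exits at $0$ with probability $\varphi$ and receives mean work $\bar w$, where $|\varphi-\frac12|\le\varepsilon$ and $\bar w\le-\frac12+\varepsilon$.

*Proof.* We construct the gate without friction and restore friction at the end.

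*Step 1: halving the energy.* Consider the potential $\xi^2/2$ for $\xi<0$ and $\Omega^2\xi^2/2$ for $\xi>0$. Lower $\Omega$ slowly and at a constant rate, from a large value $\Omega_0$ to 1.

One oscillation lasts $\pi(1+1/\Omega)+O(|\dot\Omega|)$ and changes the logarithm of the energy $E$ by $\pi\dot\Omega/\Omega^2+O(\dot\Omega^2)$. So $E(1+1/\Omega)$ is conserved up to an arbitrarily small relative error. The error is uniform in the initial state, since the equations are homogeneous in $(\xi,p)$.

We may thus arrange that every particle starting in $\xi<0$ with energy $E$ ends with energy at most $\frac12(1+\varepsilon)E$. Start with the standard Gaussian conditioned on $\xi<0$. Afterwards, hold the potential at $\xi^2/2$ until exactly half the mass lies in $\xi>0$. Such a time exists by continuity, since a wait of $\pi$ exchanges the two sides.

*Step 2: speeding up.* We use scale-invariant driving [20]. Suppose Step 1 has stiffnesses $K_\pm(s)$ on the two sides and lasts a time $s_1$. Let $\psi\ge0$ be a smooth bump in $(0,1)$ with integral one. For $\eta<s_1$, put
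$$r(t)=\big[1+(s_1/\eta-1)\psi(t/\eta)\big]^{-1/2},\qquad ds/dt=r^{-2}.$$
If $\xi(s)$ is a trajectory of Step 1, then $r(t)\xi(s(t))$ is a trajectory for the stiffnesses $K_\pm/r^4-\ddot r/r$. This realises exactly the same phase-space map in time $\eta$. The stiffnesses are bounded by a power of $1/\eta$, and $r\le1$.

*Step 3: the cycle.* Work on an interval $[0,D]$, with $\eta=D^{-3}$. A kick means a force applied for a very short time $\eta'$, with a prescribed impulse. One period consists of four stages.

1. Hold the tent potential $\frac12\min(x,D-x)^2$ for time $\pi$, and then remove it.
2. Kick towards the centre with impulse $D/(2\eta)$, and allow free flight for time $\eta$. Then kick with impulse $D/(2\eta)$ on $(D/4,3D/4)$ and $-D/\eta$ on $(0,D/4)$.
3. Apply Step 2 to $\xi=x-D/2$ on $|\xi|\le D/4$. Interpolate the potential linearly to zero at $|\xi|=3D/8$.
4. On $(1/(2D),D-1/(2D))$, kick towards the centre with impulse $(D/2-1/D)/\eta$. Allow free flight for time $\eta$, and repeat the same kick.

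Each of these potentials can be taken to vanish at both ends. Let $\eta'\to0$ and then $D\to\infty$.

A standard arrival during stage 1, with $E=v^2/2\le D$, is still in the right half of the tent when that stage ends. Apart from the energy cutoff, $(x-D,p)$ is then a standard Gaussian conditioned on $x<D$. Stage 2 moves this distribution to the centre, and stage 3 halves its energy.

Stage 4 carries the half with $\xi>0$ to $x=\xi+O(1/D)$ and the other half to $x=D+\xi+O(1/D)$, without changing their momenta. In the next tent stage these halves exit at $0$ and $D$ respectively, with energy at most $\frac12(1+\varepsilon)E+o(1)$.

An arrival with $E\le D$ after the first kick, but before the end of stage 4, stays within $1/(2D)$ of the edge until the tent is restored. It then leaves with its original energy.

Finally, Observation A.3 applies in the tent to $y=\min(x,D-x)$, because the kink only decreases $\dot y$. Every particle therefore leaves during its first complete tent stage. Its work is at most $D^C(1+v)$ in absolute value, uniformly in $\eta'$. This justifies the limit $\eta'\to0$ and makes the event $E>D$, of probability $e^{-D}$, negligible.

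Since $\mathbb EE=1$, we can fix $D$ and $\eta'$ so that (b) holds strictly without friction.

*Step 4: friction.* Measure position and time in units of $\ell/D$. The gate becomes $[0,D]$ and the friction becomes $g=2\ell/D$. Lengthen the tent stage to $\pi/\sqrt{1-g^2/4}$. By Observation A.3, each tent stage ejects the particle with probability at least $\frac12$. This proves (a), with bounds per period that are uniform in small $g$.

Almost every frictionless trajectory crosses the kinks and endpoints transversally. Its exit side and work are therefore the limits of their noisy counterparts as $g\to0$. The geometric tail gives uniform integrability, so (b) holds for small $\ell$. ∎

### A.6 The reservoir and the target well

Fix the gate, and let $t_g$ be its period. In the reservoir put $y=x-\ell-b$, so that
$$dy=p\,dt,\qquad dp=-(y+2p)\,dt+2\,dB.$$
Let $S$ be the time of the next arrival at $y=-b$, and put $\lambda=e^{-b^2/2}/(2\pi)$.

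**Lemma A.5.** The following hold as $b\to\infty$.

(a) From any reservoir state $z=(y,p)$,
$$\mathbb ES\le(1+o(1))/\lambda+C\ln(2+|z|).$$

(b) Fix $v_0>0$. Uniformly over starts with $y+b\in[0,1]$, $p\ge0$ and $y+b+p\ge v_0$, we have $\mathbb P(S\le1)\to0$, and the arrival law converges in total variation to the standard one. The same holds for initial laws that tend to the standard Gaussian in total variation.

*Proof.* For a starting point as in (b), the solution is
$$y_t+b=b\big(1-(1+t)e^{-t}\big)+(y_0+b)(1+t)e^{-t}+p_0te^{-t}+g_t.$$
The centred Gaussian process $g_t$ depends on neither $b$ nor the starting point. It is $o(t)$ at zero, and its maxima over unit intervals have uniformly Gaussian tails.

Define $t_0$ by $(b+p_0)(1+t_0)e^{-t_0}=1/b$. The deterministic part is at least $cbt^2+v_0t/e$ on $[0,1]$, and at least $(b+e^{(t_0-t)/2}/b)/8$ on $[1,t_0]$. A union bound gives $\mathbb P(S\le t_0)\to0$ uniformly. At time $t_0$ the law is within $o(1)$ of the standard Gaussian. So it suffices to prove (b) for the stationary start.

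For that start, time reversal shows that arrival time and speed have density
$$\lambda\,ve^{-v^2/2}\,\mathbb P_{(-b,v)}(S>t). \tag{10}$$
For fixed $t$, the preceding paragraph then gives $q\ge(1-o(1))\lambda t$ in Lemma A.1. Taking $\delta$ small and $t/s$ large gives $\mathbb ES\le(1+o(1))\|f\|/\lambda$. From a point $z$, the Gaussian density at time $C\ln(2+|z|)+t_1$ has norm arbitrarily close to one when $t_1$ is large. This proves (a).

Expression (10) is monotone in $t$. Hence phase and speed have density
$$ve^{-v^2/2}\big(\lambda\,\mathbb E_{(-b,v)}S/t_g+O(\lambda)\big).$$
By (a), its excess over the standard density tends to zero in $L^1$. Its total mass tends to one, which proves (b). ∎

For $\gamma=2$, Itô's formula gives, from any starting time,
$$(H+V)_t\le(H+V)_0+(\text{work done})+2t-\int_0^tp^2\,ds+\Xi. \tag{11}$$
Here $\Xi=\sup_t\big(2\int_0^tp\,dB-\int_0^tp^2ds\big)$ satisfies $\mathbb P(\Xi>r)\le e^{-r/2}$.

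**Lemma A.6.** Let $\gamma=2$ and $A\to\infty$.

(a) From $x\in[-1,-\frac34]$ with $H-A$ bounded above, the particle reaches $\mathcal E$ in time $o(1)$, before $x=0$, with probability tending to one. From $(0,-v)$ with fixed $v>0$, it reaches $\mathcal E$ before returning with probability tending to one.

(b) From any state in the left well, the mean time to reach $\mathcal E$ or $x=0$ is bounded.

*Proof.* (a) Outside $\mathcal E$, we have $p^2\ge A/2$ on $[-\frac54,-\frac12]$. Travelling a distance $\frac14$ there takes time $o(1)$ and adds at least $c\sqrt A$ to $\int p^2ds$. By (11), the probability of doing this without entering $\mathcal E$ tends to zero.

Now start from $(0,-v)$. On $[-\frac34,0]$ the force is at most $-A|x|$. For a small fixed $t_1$, with probability close to one, $p\le-v/2$ until time $t_1$ or until $x=-\frac34$. The force is then at most $-Avt/2$. For large $A$ the particle reaches $-\frac34$ before $t_1$, and the first case applies by (11).

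(b) Observation A.3, with $y=-1-x$ and $\Omega^2=8A$, shows that the particle leaves $x<-1$ within unit time with probability at least $\frac12$. A particle in $[-1,0]$ with $|p|>1$ either leaves that interval or slows to $|p|=1$ within unit time.

So within time 3, with probability at least $\frac12$, the particle has reached $0$ or lies in $[-1,0]$ with $|p|\le1$. In that interval it stays to the left of a free particle driven by the same noise. It therefore reaches $[-1,-\frac34]$ or $0$ within another unit of time with probability at least $c$. Part (a) and the Markov property give (b). ∎

### A.7 Proof of Claim 4.3

Fix a small $\varepsilon$ and the gate of Lemma A.4. Choose $A$ and $b$ by
$$\frac1{k_0}=(1+\varepsilon)t_r,\qquad \lambda=\frac{1+\varepsilon}{\varphi\,t_e}. \tag{12}$$
Then $A,b\to\infty$. Eventually $b^2\le2A$, and $\tau_r\ge t_r$ by Claim 3.2(3). Put $\Lambda=b+\ln A$.

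**Loading the reservoir.** Define
$$x_*=\frac{\omega_0-b-\ell}{\omega_0-1}\in[\tfrac13,1],\qquad y_\Omega(x)=\Omega(x-x_*)+x_*-b-\ell.$$
Thus $y_{\omega_0}=\omega_0(x-1)$ and $y_1=x-\ell-b$. On $x\ge0$, use the total potential
$$A-\tfrac12b^2+\tfrac12\max(y_\Omega,-b)^2,$$
which equals $A$ at $x=0$.

Switch it on with $\Omega=\omega_0$. Lower $\ln\Omega$ to zero in $\lceil\Lambda^5\rceil$ equal steps of size $\alpha=O(\Lambda^{-4})$. Pause for time $\Lambda$ before each step and after the last. Loading takes time $O(\Lambda^6)$.

Under $\pi_1$, the means of $U$ and $y_{\omega_0}^2/2$ both tend to $\frac12$. The initial switch therefore has mean work at most $A-b^2/2+o(1)$.

For the later steps, first replace $\max(y_\Omega,-b)$ by $y_\Omega$ on the whole line. The dynamics of $(y,p)$ becomes linear. Its stationary law is the standard Gaussian, and its propagator has norm at most $C(1+t)e^{-t}$ for all $\Omega\ge1$. A step sends
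$$y\mapsto y-(1-e^{-\alpha})(y+b+\ell-x_*).$$

After each pause, the first two moments are standard up to $O(\Lambda e^{-\Lambda})$. The mean work of a step is thus $-\alpha+O(b^2\alpha^2+\Lambda e^{-\Lambda})$. These contributions sum to $-\ln\omega_0+o(1)$, and the final law tends to the standard Gaussian in total variation.

Since $U\ge y_{\omega_0}^2/8$ on $x>0$, the expectation of $e^{c(y^2+p^2)}$ is bounded initially. The linear evolution keeps it bounded. Itô's formula and the maximal inequality on unit intervals show that $y$ reaches $-b$ during loading with probability at most $C\Lambda^6e^{-cb^2}$.

Outside that event, the true and linear processes coincide. A true step raises the potential by at most $8b^2\alpha$ anywhere, and the total work of the linear steps has $L^2$ norm at most $\Lambda^C$. The replacement therefore underestimates the mean work by at most $\Lambda^Ce^{-cb^2}$, with absolute constants $c$ and $C$.

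We have $b^2=2\ln t_e+O(1)$ and $\ln A=\ln\ln t_r+O(1)$. For a sufficiently large absolute $n_0$, this error tends to zero and the loading time is $o(t_e)$. The mean work of loading is at most
$$A-\tfrac12b^2-\ln\omega_0+o(1)=\ln(\lambda/k_0)+o(1). \tag{13}$$

**Running the gate.** Now apply (5). A **round** starts when the particle is in, or enters, $(0,\ell)$. It lasts until a unit of time has passed and the particle has exited at least once, or until erasure. Let $J$ be the number of rounds. All remaining work is done during rounds. By Lemma A.4(a), their durations and work have uniform conditional exponential tails.

We next show that $J$ has a uniform geometric tail. Let $F$ bound the gate force. The total force is at least $-F$ on $[0,\ell+1]$ and at most $F$ on $[-1,\ell]$. Fix a large $v_1$. Comparison with particles under constant force, driven by the same noise, gives each of the following probability at least $c$ within bounded time.

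- From $p>v_1$, or from $|p|\le v_1$ and $x\ge\ell/2$, the particle reaches $\ell+1$.
- From $|p|\le v_1$ and $x\le\ell/2$, it reaches $-\frac34$ with $H-A$ bounded above, and is erased by Lemma A.6(a).
- From $p<-v_1$, it exits at $0$.

In the third case, the particle is then either erased or returns in one of the first two cases. In the first case, Lemmas A.5(b), A.4(b) and A.6(a) show that its next arrival leads to erasure with probability $\varphi-o(1)$. Erasure therefore occurs within a bounded number of rounds with probability at least $c$, from any state.

The first arrival is asymptotically standard. After a standard arrival the exit speed is almost surely positive, and its law does not depend on $A$ or $b$. An exit at $0$ leads to erasure with probability tending to one. An exit at $\ell$ leads to another asymptotically standard arrival, conditionally on the past.

The rounds thus converge in law to independent trials stopped at the first success. Uniform integrability and Wald's identity give
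$$\mathbb EJ\to1/\varphi,\qquad \mathbb E[\text{gate work}]\to\bar w/\varphi. \tag{14}$$

**Erasing time.** The rounds and the waits in the left well take bounded total mean time, by Lemma A.6(b). Each wait in the reservoir ends with the start of a round, so there are at most $J$ of them. Apply Lemma A.5(a) to each.

For the process stopped at $T_e\wedge t$, inequality (11) bounds $|z|^2$ in the reservoir by
$$\Lambda^C+y_0^2+p_0^2+C(T_e\wedge t)+2\Xi.$$
The Cauchy–Schwarz and Jensen inequalities therefore bound the expected sum of the logarithmic terms by $C\ln(\Lambda+\mathbb E[T_e\wedge t])$. Hence
$$\mathbb E[T_e\wedge t]\le o(t_e)+\frac{1+o(1)}{\varphi\lambda}+C\ln\big(\Lambda+\mathbb E[T_e\wedge t]\big).$$
Letting $t\to\infty$ and using (12) gives $\tau_e\le t_e$ eventually. The design is feasible.

**Total work.** Equations (12)–(14) give
$$2W\le L+2\ln(1+\varepsilon)-\ln\varphi+\frac{\bar w}{\varphi}+o(1).$$
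By Lemma A.4(b), the constant on the right is at most $\ln2-1+O(\varepsilon)$. Letting $\varepsilon\to0$ sufficiently slowly completes the proof. ∎
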